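\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,textwidth=15cm,textheight=22cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}

\title{Bounding Flow Time in FIFO Networks:\\
The Critical Load Is $\Theta(1/\sqrt d\,)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider networks of FIFO servers in which data follows fixed routes of at most $d$ hops
and every source obeys a leaky-bucket constraint. We ask up to which load the flow time of
the data remains bounded, whatever the topology. The best known guarantee, due to Charny and
Le Boudec, covers loads below $1/(d-1)$. We prove that the critical load is
$\Theta(1/\sqrt d\,)$. First we construct networks of load $(10+o(1))/\sqrt d$ that are
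unstable in the fluid model of network calculus. We then show that every network of load at
most $2/(2+\sqrt d\,)$ is stable, for fluid and for packets. In terms of resource
augmentation, speed $1+\sqrt d/2$ keeps the flow time of FIFO bounded, and speed
$\Omega(\sqrt d\,)$ is necessary.
\end{abstract}

\section{Introduction}

Many communication networks have to guarantee a bound on the time that data spends in
transit. Examples are the expedited forwarding service of the Internet and the switched
Ethernets used in aircraft and factories. Such networks typically regulate each connection
where it enters, and from there on merge the connections in first-in-first-out (FIFO)
queues \cite{LT,BBL}.

Regulation at the entrance does not keep a connection regular. Data that has waited in a
queue can leave it more densely packed than it arrived, and then causes longer queues
further on. If the routes form cycles, this effect can feed on itself. Queues may then grow
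without bound although no server is overloaded \cite{A04,A09}.

In this paper we study the simplest kind of admission rule that excludes this behavior: one
that uses only the \emph{load} of the servers and the \emph{number of hops} of the routes.
Such a rule needs no knowledge of the topology. Our criterion is the maximum \emph{flow
time}, that is, the longest time between the release of a piece of data and its delivery.

\medskip
\textbf{The FIFO Stability Problem.}
An instance consists of finitely many FIFO servers, each with a capacity, and finitely many
\emph{sessions}, each with a fixed route and a rate. During any time interval a session
releases at most its rate times the length of the interval, plus a constant burst. It may
release less, or pause, at will. This is the model of Cruz \cite{Cruz}, also known as the
permanent sessions model. The load of a server is the total rate of the sessions that use
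it, divided by its capacity. The problem is to find the \emph{critical load} $r^*(d)$ below
which flow times are bounded in every network whose routes have at most $d$ hops.
Equivalently, $1/r^*(d)$ is the speed that FIFO needs in order to handle all instances of
load at most $1$.

\medskip
\textbf{Related work.}
Acyclic networks \cite{Cruz} and rings \cite{TG} are stable at every load below $1$. For
arbitrary topologies, Charny and Le Boudec \cite{CL} bounded the flow time at loads below
$1/(d-1)$, so $r^*(d)\ge 1/(d-1)$. Their bound does not depend on the size of the network,
and no bound with this property exists above $1/(d-1)$ \cite{Ben}. That fact concerns a
sequence of ever larger acyclic networks, and does not say whether any one network is
unstable. Other sufficient conditions use further information about how the routes overlap
\cite{CFZF,RL}.

Andrews showed that FIFO can be unstable in this model \cite{A04}, and later that this
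happens at arbitrarily small loads if the routes are long enough \cite{A09}. Hence $r^*(d)$
tends to $0$. To our knowledge its order has remained open, and no lower bound of larger
order than $1/d$ was known. We refer to \cite[Chapter 6]{LT} and \cite[Chapter 12]{BBL} for
accounts of the stability question.

Two neighboring models behave differently. If every session releases data at a fixed average
rate and cannot pause on a large scale, then FIFO is stable at all loads below $1$. Bramson
\cite{Bra} proved this with an entropy function. In adversarial queueing theory \cite{BKRSW}
the routes may change from packet to packet. There FIFO is stable up to load $1/d$
\cite{LPR} and unstable at arbitrarily small loads \cite{BGL}.

A related analysis appears in the work of Bonifaci, Korteweg, Marchetti-Spaccamela and Stougie
\cite{BKMS} on wireless gathering. They analyze a FIFO rule, based on release dates, that is
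given extra speed. They bound its completion time first, and then pass to flow time by using
that later packets never change the schedule of earlier ones. In their hardness proof a small
surplus accumulates over repeated phases, as measured by a potential that weights each packet
by its position on the route. For a different problem, we too go from
completion time to flow time, weight data by its position on the route, and exploit that the
departure of data from a FIFO server is fixed as soon as the data arrives there.

\medskip
\textbf{Main results.}
We determine the critical load up to a constant factor:
\[
 \frac{2}{2+\sqrt d}\;\le\; r^*(d)\;\le\;\frac{10+o(1)}{\sqrt d}.
\]

In Section \ref{sec:unstable} we prove the upper bound, in the fluid model. As in the
examples of Andrews, sessions switch on and off, and are compressed by the queues that they
meet. The new point is that we compress them reversibly. Compressed data is used many times
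to keep servers busy, and the same queues then undo the compression.

In Section \ref{sec:stable} we prove the lower bound, for fluid and for packets. It exceeds
$1/(d-1)$ for every $d\ge3$. For $d=5$, $10$ and $20$, Theorem \ref{thm:stable} admits loads
of $50\%$, $41\%$ and $32\%$, where \cite{CL} admits about $25\%$, $11\%$ and $5\%$. Our
potential is a modification of Bramson's entropy. We truncate it, so that a session gains
nothing by pausing, and add a term that decreases with every hop. The resulting bound on the
flow time is linear in the burst. Its constant depends on the network, which is unavoidable
by \cite{Ben}.

\section{Mathematical preliminaries}
\label{sec:prelim}

A \emph{network} has a finite set of servers $e$ with capacities $C_e>0$, and a finite set of
sessions $f$ with rates $\rho_f>0$. The \emph{route} of $f$ is a sequence of $d_f\le d$
distinct servers. If $e$ is the $j$th of them, we call $(f,j)$ a \emph{visit} to $e$ and
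write $(f,j)\in e$. The \emph{load} of the network is
$\max_e \sum_{(f,j)\in e}\rho_f/C_e$.

Let $A_{f,j}(t)$ be the amount of data of $f$ that has reached its $j$th server by time $t$,
and let $A_{f,d_f+1}(t)$ be the amount that has been delivered. These functions are
nondecreasing and right-continuous, and vanish for $t<0$. The arrivals, departures and
backlog of a server are
\begin{gather*}
 A_e=\sum_{(f,j)\in e}A_{f,j},\qquad D_e=\sum_{(f,j)\in e}A_{f,j+1},\\
 Q_e(t)=\sup_{s\le t}\big(A_e(t)-A_e(s)-C_e(t-s)\big).
\end{gather*}
The function $A_e-Q_e$ is the work done by the server. It is nondecreasing and
$C_e$-Lipschitz, and has slope $C_e$ on every interval on which $Q_e>0$. We write
$W_e=Q_e/C_e$ for the waiting time and $g_e(t)=t+W_e(t)$ for the departure time of data that
arrives at time $t$.

For $b>0$, the functions $A_{f,j}$ form a \emph{$b$-trajectory} if, for all $s\le t$,
\begin{align}
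 A_{f,1}(t)-A_{f,1}(s)&\le\rho_f(t-s)+b &&\text{for every session } f,\label{eq:T1}\\
 |D_e(t)-(A_e(t)-Q_e(t))|&\le b &&\text{for every server } e,\label{eq:T2}\\
 A_{f,j+1}(g_e(t))&=A_{f,j}(t) &&\text{for every visit } (f,j)\in e.\label{eq:T3}
\end{align}
Condition \eqref{eq:T1} is the leaky-bucket constraint and \eqref{eq:T3} is the FIFO rule.
The tolerance in \eqref{eq:T2} accounts for a partly transmitted packet. Thus every
store-and-forward execution with bursts and packets of size at most $b$ is a $b$-trajectory.
A \emph{fluid trajectory} is a $b$-trajectory, for some $b$, in which all functions are
continuous and $D_e=A_e-Q_e$.

We call a network \emph{stable} if there is a constant $\Gamma$ such that
$W_e(t)\le\Gamma b$ for all $e$, $t$ and $b$ and all $b$-trajectories. All flow times are
then at most $d\,\Gamma b$. We call it \emph{unstable} if it has a fluid trajectory in which
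some $W_e$ is unbounded. The critical load $r^*(d)$ is the infimum of the loads of unstable
networks with routes of at most $d$ hops. Running at \emph{speed} $\sigma$ means multiplying
all capacities by $\sigma$.

\section{Instability}
\label{sec:unstable}

In this section we construct unstable networks of load $O(1/\sqrt d\,)$. We prescribe the
departure function $g_e$ of every server. A busy server follows this prescription if data
arrives at rate exactly $C_eg_e'$. Sessions with long routes will supply almost all of this
rate, and a session with a single hop will supply the rest. We first reduce the task to the
design of one phase.

A \emph{pattern} consists of a number $n>0$ and finitely many types and itineraries.
\begin{itemize}
\item A \emph{type} $\tau$ has a rational capacity $C_\tau>0$ and an increasing piecewise
linear bijection $g_\tau:\R\to\R$. We require $g_\tau(t)>t$ on a nonempty bounded open
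interval $B_\tau$, and $g_\tau(t)=t$ elsewhere.
\item An \emph{itinerary} $u$ has a weight $w_u>0$ and a sequence of at most $d$ hops. Hop
$j$ has a type $\tau_{u,j}$ and a rational offset $s_{u,j}$. Types may repeat.
\end{itemize}
An itinerary carries one batch of data, released at unit rate during $[0,n]$. The data
released at time $y$ reaches hop $j$ at time $T_{u,j}(y)$, where
\[
 T_{u,1}(y)=y,\qquad
 T_{u,j+1}(y)=s_{u,j}+g_{\tau_{u,j}}\big(T_{u,j}(y)-s_{u,j}\big).
\]
Let $a_{u,j}$ be the density of the image of Lebesgue measure on $[0,n]$ under
$T_{u,j}-s_{u,j}$. This is the arrival rate at hop $j$ in the local time of that hop. Put
\[
 a_\tau=\sum_{(u,j):\,\tau_{u,j}=\tau}w_u\,a_{u,j}.
\]
The \emph{load} of the pattern is $\max_\tau\sum_{(u,j):\,\tau_{u,j}=\tau}w_u/C_\tau$. The
pattern has \emph{gap} $\eta$ if, for every $\tau$ and up to finitely many points,
\begin{equation}
\label{eq:gap}
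 a_\tau\le C_\tau g_\tau' \ \text{ on }\R,\qquad
 a_\tau\ge C_\tau(g_\tau'-\eta)\ \text{ on }B_\tau .
\end{equation}

\begin{lemma}
\label{lem:phases}
Suppose that there is a pattern with load at most $r_0$ and gap $\eta$. Then for every
$r>r_0+\eta$ there is an unstable network with load at most $r$ and routes of at most $d$
hops.
\end{lemma}

\begin{proof}
Choose a rational $\delta>0$ of which all offsets are integer multiples. Choose $R\ge n$ so
large that $(-R,R)$ contains all offsets, all intervals $B_\tau$ and the supports of all
$a_{u,j}$, and that $T_{u,j}(y)-y\le R$ and $g_\tau(t)-t\le R$ always hold. Let $N>2R$ be a
multiple of $\delta$.

The network has a server $(\tau,\varphi,i)$ of capacity $C_\tau$ for each type $\tau$, each
$\varphi\in\delta\Z/N\Z$ and each $i\in\Z/d\Z$. For each itinerary $u$ and each such
$\varphi$ and $i$ it has a session $(u,\varphi,i)$ of rate $w_u$, whose $j$th server is
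$(\tau_{u,j},\varphi+s_{u,j},i+j)$. The last coordinate makes the servers on a route
distinct. A server of type $\tau$ has exactly one visit for each hop $(u,j)$ of type $\tau$,
so these sessions give it load at most $r_0$. In addition, every server of type $\tau$ has a
one-hop \emph{filler} session of rate $(r-r_0)C_\tau$.

We describe the trajectory in \emph{nominal} time $t$, which stands for the real time
$\Phi(t)=\exp(\eps t)$. The constant $\eps>0$ is fixed below. For each $p\in\delta\Z$ with
$p\ge0$, the server $e=(\tau,p\bmod N,i)$ has a \emph{phase} $p$ that occupies the nominal
interval $(p-R,p+R)$. The phases of one server are disjoint. Define $G_e(t)=p+g_\tau(t-p)$
in phase $p$, and $G_e(t)=t$ outside the phases. The prescribed departure function is
$\hat g_e=\Phi\circ G_e\circ\Phi^{-1}$, extended by the identity to real times $t\le0$. We
move all data according to these functions, and verify at the end that $g_e=\hat g_e$.

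For each $z\in\delta\Z$ with $z\ge R$, session $(u,z\bmod N,i)$ releases data at rate $w_u$
during the real interval $[\Phi(z),\Phi(z+n)]$. The intervals of one session are disjoint, so
the session satisfies \eqref{eq:T1}. By induction on $j$, the data released at time
$\Phi(z+y)$ reaches its $j$th server at time $\Phi(z+T_{u,j}(y))$, during phase
$z+s_{u,j}$.

Consider phase $p$ of a server $e$ of type $\tau$, at real time $\Phi(p+t)$. Each hop $(u,j)$
of type $\tau$ brings at most one batch to this phase, and exactly one if $p\ge2R$. That
batch arrives at rate $w_ua_{u,j}(t)$ times a factor
\[
 \frac{\Phi'(z+y)}{\Phi'(z+T_{u,j}(y))}\in[\exp(-\eps R),\,1].
\]
Moreover, $\hat g_e'$ equals $g_\tau'(t)$ times
$\exp(\eps(g_\tau(t)-t))\in[1,\exp(\eps R)]$. By \eqref{eq:gap} the total arrival rate of the
batches is therefore at most $C_\tau\hat g_e'$.

While $t\in B_\tau$, let the filler session release exactly the missing amount. At all other
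times it is silent. For $p\ge2R$ its rate is at most
\[
 C_\tau\big(g_\tau'(t)\exp(\eps R)-(g_\tau'(t)-\eta)\exp(-\eps R)\big).
\]
Since $\eta<r-r_0$ and $g_\tau'$ is bounded, this is at most $(r-r_0)C_\tau$ when $\eps$ is
small enough. The phases with $p<2R$ are finite in number, so a suitable burst $b$ covers all
filler data released in them. Thus the filler sessions satisfy \eqref{eq:T1} as well.

The arrival rate at $e$ is now $C_e\hat g_e'$ on every interval where $\hat g_e(t)>t$, and at
most $C_e$ elsewhere. Hence $Q_e(t)=C_e(\hat g_e(t)-t)$, that is, $g_e=\hat g_e$, and
\eqref{eq:T3} holds by construction. Summing \eqref{eq:T3} gives $D_e\circ g_e=A_e$. So $D_e$
has slope $C_e$ on the intervals just mentioned and equals $A_e$ elsewhere, which means that
$D_e=A_e-Q_e$. We have obtained a fluid trajectory. The largest waiting time of a server in
phase $p$ is a positive constant times $\exp(\eps p)$, and so is unbounded.
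\end{proof}

\begin{theorem}
\label{thm:unstable}
Let $k\ge2$ be an integer and $\bar K=\lceil k\ln k\rceil$. For every
\[
 r>\frac4k+\frac{2\bar K}{k^3}+\frac1{k-1}
\]
there is an unstable network with load at most $r$ and routes of at most $4k^2+4\bar K$ hops.
\end{theorem}

\begin{proof}
We construct a pattern with $n=k^2$. Let $q=1-1/k$, and let $K\le\bar K$ be the least integer
with $q^K\le1/k$. Put $\ell_i=q^i$ for $0\le i<K$, and $\ell_K=1/k$. Then
\begin{equation}
\label{eq:ladder}
 q\le\frac{\ell_i}{\ell_{i-1}}<1\quad(1\le i\le K),\qquad
 \sum_{i=1}^K\ell_i\le\sum_{i=1}^K q^{i-1}\le k .
\end{equation}

\emph{The types.}
We specify a type by a list of consecutive \emph{cells}, the first of which starts at time
$0$. A cell $(x,x')$ is an interval of length $x$ that $g_\tau$ maps affinely onto an
interval of length $x'$.

For $1\le i\le K$, type $P_i$ has capacity $k/\ell_i$ and the two cells
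\[
 (k\ell_i,\,k\ell_{i-1}),\qquad (k\ell_{i-1},\,k\ell_i).
\]
The waiting time rises in the first cell and returns to $0$ in the second.

Type $M$ has capacity $k^3$. Let $E=2K+n-1$ and
\[
 L_c=\ell_{\min\{c,\,E-c,\,K\}}\quad(0\le c\le E),\qquad
 L_c=1\quad\text{for all other integers }c .
\]
Cell $c$ of $M$ is $(L_c,L_{c-1})$, for $1\le c\le E$. The waiting time at the end of cell
$c$ is $1-L_c$, which is positive for $1\le c<E$ and zero for $c=E$. We divide the time
outside $B_M$ into unit cells, so that cell $c$ is $(L_c,L_{c-1})$ for every $c\in\Z$. The
cells within $B_M$ are of three kinds:
\begin{itemize}
\item the $i$th \emph{rising} cell, for $1\le i\le K$, is cell $i$, and equals
$(\ell_i,\ell_{i-1})$;
\item the \emph{flat} cells are the cells $K+1,\dots,K+n-1$, and equal $(1/k,1/k)$;
\item the $i$th \emph{falling} cell, for $1\le i\le K$, is cell $E+1-i$, and equals
$(\ell_{i-1},\ell_i)$.
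\end{itemize}

\emph{The moves.}
The \emph{shape} of a batch is its distribution over time, up to translation. By choosing the
offset of the next hop we can \emph{place} the batch anywhere in the local time of that hop.
All lengths are rational, and hence so are all offsets used below. We need two kinds of
shape.

A \emph{block} of length $x$ has mass $n$ spread uniformly over an interval of length $x$. If
it is placed on a cell $(x,x')$, it leaves as a block of length $x'$.

Shape $S_c$ consists of $n$ consecutive intervals of lengths $L_c,\dots,L_{c+n-1}$, each with
one unit of mass spread uniformly over it. If it is placed on cells $c,\dots,c+n-1$ of $M$,
it leaves as $S_{c-1}$. We call this move \emph{sweep} $c$. Note that $S_E$ is a block of
length $n$, which is the shape of a newly released batch. Also, $S_K$ is a block of length
$n/k=k$.

\emph{The itineraries.}
For $\xi\in[0,1)$ let $m_i=\lfloor k\ell_i-1+\xi\rfloor$. Then
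$m_1\ge m_2\ge\dots\ge m_K\ge0$. Let $I$ be the number of positive $m_i$. The itinerary for
$\xi$ has five steps.
\begin{enumerate}
\item Make the sweeps $E,E-1,\dots,K+1$. The batch becomes $S_K$, a block of length
$k=k\ell_0$.
\item Place it on the second cells of $P_1,\dots,P_K$, in this order. It becomes a block of
length $k\ell_K=1=\ell_0$.
\item For $i=1,\dots,I$, place it alternately on the $i$th falling cell and the $i$th rising
cell of $M$, starting and ending with the falling cell and using that cell $m_i$ times. The
length of the block changes from $\ell_{i-1}$ to $\ell_i$. After this, place it on the rising
cells $I,I-1,\dots,1$. It is again a block of length $1$.
\item Place it on the first cells of $P_K,\dots,P_1$. It becomes a block of length $k$, that
is, $S_K$.
\item Make the sweeps $K,K-1,\dots,2-n$.
\end{enumerate}
Only finitely many different itineraries arise. The weight of each is the measure of the set
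of $\xi$ that produce it, so the weights sum to $1$. Step 3 uses the $i$th rising cell and
the $i$th falling cell $m_i$ times each, and the weighted average of $m_i$ is $k\ell_i-1$.

\emph{The gap.}
Every move spreads its mass uniformly within each cell that it uses. We claim that each cell
$(x,x')$ within $B_\tau$ receives weighted mass exactly $C_\tau\min\{x,x'\}$.

Each cell of $P_i$ receives mass $n=(k/\ell_i)\cdot k\ell_i$, as claimed. A cell $c$ of $M$
with $1\le c\le E$ receives one unit from each of the sweeps $c-n+1,\dots,c$, all of which
occur. A flat cell receives nothing else, so its mass is $n=k^3\cdot(1/k)$. The $i$th rising
cell and the $i$th falling cell each receive $n+n(k\ell_i-1)=k^3\ell_i$. This proves the
claim.

It follows that $a_\tau=C_\tau\min\{1,g_\tau'\}$ on $B_\tau$. By \eqref{eq:ladder} we have
$g_\tau'\le1/q=1+1/(k-1)$. Outside $B_\tau$, the types $P_i$ receive nothing, and a unit cell
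of $M$ receives mass at most $n\le k^3$. So \eqref{eq:gap} holds with $\eta=1/(k-1)$.

\emph{The hops and the load.}
An itinerary has $E+n-1\le2k^2+2K$ sweeps. Step 3 has
$2\sum_i m_i\le2k\sum_i\ell_i\le2k^2$ hops, by \eqref{eq:ladder}. Steps 2 and 4 have $2K$
hops together. The total is at most $4k^2+4K$. The load of $M$ is at most $(4k^2+2K)/k^3$,
and the load of $P_i$ is $2\ell_i/k\le2/k$. Lemma \ref{lem:phases} completes the proof.
\end{proof}

For given $d$, take the largest $k$ with $4k^2+4\lceil k\ln k\rceil\le d$. Then
$k=(1-o(1))\sqrt d/2$, and the bound in Theorem \ref{thm:unstable} is $(5+o(1))/k$.

\begin{corollary}
\label{cor:upper}
$r^*(d)\le(10+o(1))/\sqrt d$.
\end{corollary}

The use of different capacities is not essential. They are rational, so each server can be
replaced by several copies of one common capacity. Split each session evenly over all the
routes that result. Every copy then sees a scaled version of the original traffic, and loads
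and waiting times are unchanged.

\section{Stability}
\label{sec:stable}

In this section we analyze FIFO in an arbitrary network with routes of at most $d$ hops and
load at most $r$, where $0<r<1$ and
\begin{equation}
\label{eq:cond}
 \ln\frac1{1-r}-r<\frac{2(1-r)}{d}.
\end{equation}
First we bound the time needed to clear a backlog when the sources send no bursts. Next we
turn this into a bound on the flow time in the presence of bursts.

\subsection{A bound on the completion time}

A \emph{smooth trajectory} is a family of nondecreasing Lipschitz functions
$A_{f,j}:\R\to\R$ with the following properties. Here $A_e$ and $D_e$ are as before, but now
$Q_e:=A_e-D_e$, and $W_e$ and $g_e$ are derived from this $Q_e$.
\begin{itemize}
\item[(S1)] $A_{f,1}'\le\rho_f$ almost everywhere.
\item[(S2)] $Q_e\ge0$, and almost everywhere $D_e'\le C_e$, with equality where $Q_e>0$.
\item[(S3)] $A_{f,j+1}(g_e(t))=A_{f,j}(t)$ for all $t$ and all $(f,j)\in e$.
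\end{itemize}
The functions need not vanish at negative times, and the network need not ever have been
empty.

Our potential measures how far data has been compressed, relative to the rate of its session.
For $-1\le\theta\le1$ define
\[
 h_\theta(x)=
 \begin{cases}
 0 & \text{if } 0\le x\le1,\\
 x\ln x+\theta(x-1) & \text{if } x\ge1.
 \end{cases}
\]
Since $x\ln x\ge x-1$, we have $h_\theta\ge0$. We need two elementary estimates.

\begin{lemma}
\label{lem:h}
For $-1\le\theta\le1$, $\lambda>0$ and $y\ge0$,
\[
 \lambda h_\theta(y)-h_\theta(\lambda y)\le-\lambda y\ln\lambda+|\lambda-1| .
\]
\end{lemma}

\begin{proof}
The case $y=0$ is trivial. Define $\kappa(z)=\theta(1-z)$ for $0<z\le1$ and $\kappa(z)=\ln z$
for $z\ge1$. The function $\kappa$ is $1$-Lipschitz, and
$h_\theta(x)=x\ln x+x\kappa(1/x)$ for all $x>0$. With $x=\lambda y$ we obtain
\[
 \lambda h_\theta(y)-h_\theta(x)=-x\ln\lambda+x\big(\kappa(1/y)-\kappa(1/x)\big).
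\]
The last term is at most $x\,|1/y-1/x|=|\lambda-1|$.
\end{proof}

\begin{lemma}
\label{lem:psi}
If \eqref{eq:cond} holds, then the function
\[
 \psi(\lambda)=\lambda\ln\lambda-\lambda+1-r|\lambda-1|+\frac{2(1-r)}{d}\,\lambda
\]
has a positive minimum $\psi_0$ on $[0,\infty)$.
\end{lemma}

\begin{proof}
The function $\psi$ is continuous and tends to infinity, and $\psi(0)=1-r>0$. For $\lambda>0$
and $z=1/\lambda$,
\[
 \frac{\psi(\lambda)}{\lambda}=\big(z-1-\ln z-r|z-1|\big)+\frac{2(1-r)}{d}.
\]
On $z\ge1$ the expression in brackets is smallest at $z=1/(1-r)$, where it equals
$r+\ln(1-r)$. On $z\le1$ it is smallest at $z=1/(1+r)$, where it equals $\ln(1+r)-r$. The
second value is at least the first, because $\ln\frac{1+r}{1-r}\ge2r$. Hence
$\psi(\lambda)>0$ by \eqref{eq:cond}.
\end{proof}

\begin{theorem}
\label{thm:drain}
If \eqref{eq:cond} holds, then there is a constant $\Gamma_0$, depending only on the network,
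with the following property. In every smooth trajectory and for every $t$, all backlogs are
zero from time $t+\Gamma_0\sum_eQ_e(t)$ on.
\end{theorem}

\begin{proof}
Let $C_{\max}$ and $C_{\min}$ be the largest and the smallest capacity. Put
$x_{f,j}=A_{f,j}'/\rho_f$. By (S1) and (S2) we can choose Borel versions of these functions
with $0\le x_{f,j}\le C_{\max}/\rho_f$ and $x_{f,1}\le1$.

For $1\le j\le d+1$ let $H_j=h_{\theta_j}$, where $\theta_j=1-2(j-1)/d$. Then
\begin{equation}
\label{eq:hop}
 H_{j+1}(y)=H_j(y)-\frac2d\max\{y-1,0\}.
\end{equation}
The data that is in server $e$ at time $t$ leaves during $[t,g_e(t)]$. We value it by the
rate at which it is going to leave:
\[
 V(t)=\sum_e\Big(Q_e(t)+\sum_{(f,j)\in e}\rho_f
 \int_t^{g_e(t)}H_{j+1}\big(x_{f,j+1}(s)\big)\,ds\Big).
\]
The integrands are nonnegative and bounded. So $V$ is Lipschitz, and for some constant
$\Gamma_1$ that depends only on the network,
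\begin{equation}
\label{eq:V}
 \sum_eQ_e\le V\le\Gamma_1\sum_eQ_e .
\end{equation}

All statements about derivatives below hold for almost every $t$. The function $g_e$ is
Lipschitz, and nondecreasing by (S2). Put $\lambda_e=g_e'(t)$. If $Q_e(t)=0$, then
$Q_e'(t)=0$ and $\lambda_e=1$. If $Q_e(t)>0$, then
\begin{equation}
\label{eq:busy}
 A_e'(t)=C_e\lambda_e,\qquad Q_e'(t)=C_e(\lambda_e-1).
\end{equation}
For $(f,j)\in e$ put $y_{f,j}=x_{f,j+1}(g_e(t))$. We use the substitution rule
$\int_{g_e(s)}^{g_e(t)}F=\int_s^t(F\circ g_e)\,g_e'$, which holds for every bounded Borel
function $F$. Together with (S3) it gives
\begin{equation}
\label{eq:xy}
 x_{f,j}(t)=\lambda_e\,y_{f,j}.
\end{equation}
It also shows that the integral belonging to $(f,j)$ in $V$ has derivative
\[
 \lambda_eH_{j+1}(y_{f,j})-H_{j+1}(x_{f,j+1}(t)).
\]
We charge the negative term to the next visit of the same session. For the last visit we drop
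it, which is allowed because $H_{j+1}\ge0$. The first visit can be charged
$-H_1(x_{f,1}(t))$ as well, since this is zero. Using \eqref{eq:xy} we get
$V'(t)\le\sum_e\Delta_e$, where
\[
 \Delta_e=Q_e'(t)+\sum_{(f,j)\in e}\rho_f
 \big(\lambda_eH_{j+1}(y_{f,j})-H_j(\lambda_ey_{f,j})\big).
\]

If $Q_e(t)=0$, then $\Delta_e\le0$ by \eqref{eq:hop}. Suppose that $Q_e(t)>0$, and write
$\lambda=\lambda_e$. If $\lambda=0$, then $\Delta_e=-C_e\le-C_e\psi(0)$. If $\lambda>0$, then
\eqref{eq:busy} and \eqref{eq:xy} give $\sum_{(f,j)\in e}\rho_fy_{f,j}=C_e$. By
\eqref{eq:hop} and Lemma \ref{lem:h},
\[
 \lambda H_{j+1}(y)-H_j(\lambda y)\le
 -\lambda y\ln\lambda+|\lambda-1|-\frac2d\,\lambda(y-1).
\]
Multiply by $\rho_f$, sum over the visits to $e$, and use $\sum_{(f,j)\in e}\rho_f\le rC_e$.
The result is
\[
 \Delta_e\le C_e\Big(\lambda-1-\lambda\ln\lambda+r|\lambda-1|-\frac2d\,\lambda(1-r)\Big)
 =-C_e\psi(\lambda).
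\]

Thus $V$ is nonincreasing. By \eqref{eq:V} and Lemma \ref{lem:psi}, it decreases at rate at
least $\psi_0C_{\min}$ as long as it is positive. The theorem follows with
$\Gamma_0=\Gamma_1/(\psi_0C_{\min})$.
\end{proof}

\subsection{A resource augmentation bound for flow time}

We now pass from completion time to flow time. The argument is a scaling limit of the kind
used in \cite{Dai,Gam}. We give it in full for our model.

\begin{lemma}
\label{lem:transfer}
If a network of load at most $1$ satisfies the conclusion of Theorem \ref{thm:drain}, then it
is stable.
\end{lemma}

\begin{proof}
Suppose that it is not stable. Then for every integer $m$ there is a $b_m$-trajectory in which
some waiting time exceeds $2mb_m$. Waiting times are bounded on bounded time intervals. So in
this trajectory we can choose a time $t_m$ such that $Z_m=\max_eW_e(t_m)$ satisfies
\[
 Z_m\ge mb_m,\qquad W_e(t)\le2Z_m\quad\text{for all $e$ and all }t\le t_m .
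\]
Define
\[
 A^m_{f,j}(t)=\frac{A_{f,j}(t_m+Z_mt)-A_{f,1}(t_m)}{Z_m},\qquad
 Q^m_e(t)=\frac{Q_e(t_m+Z_mt)}{Z_m}.
\]
Since $A_e-Q_e$ is $C_e$-Lipschitz, \eqref{eq:T1} and \eqref{eq:T2} imply that
\begin{equation}
\label{eq:lip}
 0\le A^m_{f,j}(t)-A^m_{f,j}(s)\le C_{\max}(t-s)+2/m\qquad(s\le t).
\end{equation}
We have $A^m_{f,1}(0)=0$. By \eqref{eq:T3} and \eqref{eq:lip},
$|A^m_{f,j}(0)-A^m_{f,j+1}(0)|\le C_{\max}+2/m$. So the values at $0$ are bounded. By the
Arzel\`a--Ascoli argument, along a subsequence all $A^m_{f,j}$ converge uniformly on compact
sets to nondecreasing Lipschitz functions $\bar A_{f,j}$. By \eqref{eq:T2}, $Q^m_e$ converges
in the same sense to $\bar Q_e=\bar A_e-\bar D_e\ge0$.

The limit is a smooth trajectory. Property (S1) follows from \eqref{eq:T1}. Property (S3)
follows from \eqref{eq:T3}, because the convergence is locally uniform and the limits are
continuous. For (S2), note that $\bar D_e$ is the limit of the rescaled work $A_e-Q_e$, and
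is therefore $C_e$-Lipschitz. On a compact interval where $\bar Q_e>0$ we have $Q^m_e>0$ for
large $m$, so $\bar D_e$ has slope $C_e$ there.

By the choice of $t_m$, we have $\bar Q_e(t)\le2C_e$ for all $t\le0$. Apply the conclusion of
Theorem \ref{thm:drain} at $t=-2\Gamma_0\sum_eC_e$. It shows that all $\bar Q_e(0)$ are zero.
But $\max_e\bar Q_e(0)/C_e=1$ by the definition of $Z_m$, a contradiction.
\end{proof}

\begin{theorem}
\label{thm:stable}
If $0<r<1$ satisfies \eqref{eq:cond}, then every network with load at most $r$ and routes of
at most $d$ hops is stable. In particular, this holds for $r=2/(2+\sqrt d\,)$.
\end{theorem}

\begin{proof}
The first statement follows from Theorem \ref{thm:drain} and Lemma \ref{lem:transfer}. For
$r=2/(2+\sqrt d\,)$ we have $r/(1-r)=2/\sqrt d$, and hence
\[
 \ln\frac1{1-r}-r=\sum_{i\ge2}\frac{r^i}{i}<\frac{r^2}{2(1-r)}=\frac{2(1-r)}{d}.\qedhere
\]
\end{proof}

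Speed $\sigma$ divides the load by $\sigma$. Combining Theorem \ref{thm:stable} with
Corollary \ref{cor:upper}, we obtain the following.

\begin{corollary}
$r^*(d)=\Theta(1/\sqrt d\,)$. At speed $1+\sqrt d/2$, FIFO has bounded flow time in every
network with load at most $1$ and routes of at most $d$ hops. At speed
$(1/10-o(1))\sqrt d$, its flow time is unbounded in some such network.
\end{corollary}

\section{Conclusion}

We studied how much load a FIFO network with fixed routes can carry when only the length $d$
of the routes is known. The answer is of order $1/\sqrt d$. The classical limit $1/(d-1)$
marks the end of delay bounds that are independent of the network, but stability persists far
beyond it.

Our two bounds differ by a factor of about $5$. It is open whether $\sqrt d\,r^*(d)$
converges, and to which value.

The constant in Theorem \ref{thm:stable} comes from a compactness argument and is not
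explicit. For network design one would like to know how the worst flow time grows with the
number of servers at loads between $1/(d-1)$ and $2/(2+\sqrt d\,)$.

Finally, our stability theorem covers both fluid and packets, whereas our unstable
trajectories are fluid. We have not shown that they can be reproduced with packets of a fixed
size at load $O(1/\sqrt d\,)$.

\end{document}
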